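\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Uniqueness of Self-Similar Profiles]{Uniqueness of Self-Similar Profiles for the Generalized Constantin--Lax--Majda Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $a\le 1$, we show that the equation
$$
\omega_t+a\,u\,\omega_x=u_x\,\omega,\qquad u_x=\Hil\omega\qquad\mbox{on $\R$}
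$$
has, up to scaling, exactly one regular odd self-similar blowup profile $\Omega$ for which $-\Omega(x)/x$ is nonincreasing in $|x|$. In particular, the profiles constructed by Huang, Qin, Wang and Wei are unique and depend continuously on $a$. The range of $a$ includes the C\'ordoba--C\'ordoba--Fontelos equation.

The proof combines weighted identities for the Hilbert transform with an a-priori bound of Birman--Schwinger type. It is neither perturbative nor computer-assisted.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the \textbf{generalized Constantin--Lax--Majda equation}
\be\label{eq:gCLM}
\omega_t+a\,u\,\omega_x=u_x\,\omega,\qquad u_x=\Hil\omega\qquad\mbox{on $\R$},
\ee
where $\Hil\omega(x)=\frac1\pi PV\int_\R\frac{\omega(y)}{x-y}\,dy$. It was proposed in \cite{OSW} as a model for the competition between advection and vortex stretching in the three-dimensional Euler equations. The values $a=0$, $a=1$ and $a=-1$ give the equations of Constantin--Lax--Majda \cite{CLM}, De~Gregorio \cite{DG} and C\'ordoba--C\'ordoba--Fontelos \cite{CCF}.

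Odd self-similar blowup solutions $\omega=(T-t)^{-1}\Omega(x/(T-t)^{\beta})$ are described by the profile equation
\be\label{eq:profile}
(c_lx+aU)\,\Omega_x=(c_\omega+U_x)\,\Omega,\qquad U_x=\Hil\Omega,\quad U(0)=0,
\ee
with $c_\omega=-1$ and $c_l=\beta$. We regard both constants as unknowns. The equation is then invariant under
\be\label{eq:scaling}
(\Omega,c_l,c_\omega)\mapsto(\alpha_1\Omega(\alpha_2\,\cdot),\alpha_1c_l,\alpha_1c_\omega),\qquad\alpha_1,\alpha_2>0,
\ee
and a solution with $c_\omega<0$ produces blowup with exponent $\beta=c_l/|c_\omega|$.

Much is known about existence. There are explicit profiles for $a=0$ and, by \cite{Ch,LSS}, for $a=1/2$. Profiles for small $|a|$ were constructed in \cite{EJ} and shown to be stable in \cite{CHH,EGM}. The case $a=1$ was treated with computer assistance in \cite{CHH}, and as a linear eigenvalue problem in \cite{HTW}. Finally, Huang, Qin, Wang and Wei \cite{HQWW} obtained, for \emph{every} $a\le1$, a profile that is smooth in the interior of its support.

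The construction in \cite{HQWW} rests on Schauder's theorem. It leaves open whether the profile is unique, and whether the profiles form a single continuous family in $a$, as the computations in \cite{LSS,HQWW} indicate. As far as we know, uniqueness has been accessible only for $a=0$ and $a=1$, where \eqref{eq:profile} reduces to an ODE or to a linear problem, and locally near special solutions. We answer both questions for all $a\le1$, in the following class.

\begin{defn}
A solution $(\Omega,c_l,c_\omega)$ of \eqref{eq:profile} is a \textbf{monotone profile} if $\Omega(x)=-xf(|x|)$, where:
\begin{enumerate}
\item[(i)] $f:[0,\infty)\to[0,\infty)$ is continuous, nonincreasing and integrable, and $f(0)>0$;
\item[(ii)] $f$ is $C^1$ on $\{f>0\}$, $f_x=O(x)$ as $x\to0$, and $\Hil\Omega\in L^\infty(\R)$.
\end{enumerate}
\end{defn}

The profiles of \cite{HQWW} belong to this class. They have the further property that $f$ is convex in $x^2$, which we do not assume. Nor do we assume anything about $c_l$, $c_\omega$ or the support of $\Omega$.

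\begin{thm}[\textbf{Uniqueness}]\label{thm:main}
For every $a\le1$ there is exactly one monotone profile, up to the scaling \eqref{eq:scaling}. It satisfies $c_\omega<0$.
\end{thm}

Thus the blowup exponent is a well-defined function $\beta(a)$. We write $f_a$ for the function $f$ normalized by $f(0)=1$ and $c_l+aU_x(0)=1$.

\begin{thm}\label{thm:family}
The monotone profiles have the following properties.
\begin{enumerate}
\item[(i)] \textbf{Continuity:} The maps $a\mapsto f_a\in L^1\cap L^\infty$ and $a\mapsto\beta(a)$ are continuous on $(-\infty,1]$.
\item[(ii)] \textbf{Critical Parameter:} There is $a_c\in(1/2,1)$ with $\beta(a_c)=0$. For this value, \eqref{eq:gCLM} has a solution $\omega=(T-t)^{-1}\Omega(x)$ with $\Omega(x)\neq0$ for all $x\ne0$.
\end{enumerate}
\end{thm}

\begin{remarks*}
1) The existence part of Theorem \ref{thm:main} is due to \cite{HQWW}. Our argument recovers it, but the new assertion is uniqueness.

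2) Some restriction on the shape is needed. For $a=1$ there are infinitely many profiles that change sign on $(0,\infty)$; see \cite{HTW}.

3) The transition from focusing to expanding blowup was found numerically in \cite{LSS}, at $a_c\approx0.689$. We do not prove that $\beta$ has only one zero, and we make no claim about dynamical stability.
\end{remarks*}

\subsection*{Comments on the Proof}
After normalization, \eqref{eq:profile} becomes a nonlocal initial value problem for $f$ without free parameters. We write it as $f=\RR f$. Apart from the normalization, the map $\RR$, the kernel $F$ below, and the invariance of convexity in $x^2$ come from \cite{HQWW}. We include proofs of these facts.

The main step is to show that every nontrivial fixed point is isolated and has index $+1$. We pair the linearized equation with a first-order multiplier on the half-line. For potentials monotone in $|x|$, this technique goes back to \cite{CS,FLS}, and it is carried out directly on the Hilbert transform in \cite{AL}. Here the linearization contains an additional Volterra term, which in general destroys the sign. We control this term by a pointwise dissipation inequality, in the sense of control theory \cite{Wi}, together with weighted $L^2$ bounds for $\Hil$.

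This works provided that a certain scale-invariant function $Q$ stays below an explicit threshold. The required bound comes from the equation itself, which exhibits a positive eigenfunction of a positive integral operator with weight $Q$. A count of fixed point indices then gives global uniqueness.

\section{Preliminaries}

Throughout, $a\le 1$ and
$$
k:=1-a\ge0 .
$$
Functions of $x>0$ are also regarded as functions of $s=\log x$. \emph{A prime always denotes $\partial_s=x\partial_x$.}

\subsection{Reformulation}
For $\tau>0$ let
$$
F(\tau)=1+\frac{\tau^2-1}{2\tau}\log\Big|\frac{1+\tau}{1-\tau}\Big|,\qquad
\kappa(\tau)=\tau\,\partial_\tau F=\frac{\tau^2+1}{2\tau}\log\Big|\frac{1+\tau}{1-\tau}\Big|-1 .
$$
Then $F(\tau)+F(1/\tau)=2$ and $\kappa(\tau)=\kappa(1/\tau)$. For $\tau<1$,
\be\label{eq:series}
F(\tau)=\sum_{n\ge1}\frac{2\,\tau^{2n}}{4n^2-1},\qquad\kappa(\tau)=\sum_{n\ge1}\frac{4n\,\tau^{2n}}{4n^2-1}.
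\ee
Let $f\geq 0$ be nonincreasing and absolutely continuous, with $f_x=O(x)$ at the origin. We define
\be\label{eq:psi}
\psi_f(x)=\frac1\pi\int_0^\infty F\Big(\frac xy\Big)\,y\,(-f_y)\,dy,\quad\mbox{so that}\quad
\psi_f'(x)=\frac1\pi\int_0^\infty\kappa\Big(\frac xy\Big)\,y\,(-f_y)\,dy .
\ee
Both functions are $O(x^2)$ at the origin, and both are positive unless $f$ is constant. By Lemma \ref{lem:riesz},
\be\label{eq:riesz}
\frac{\psi_f'}{x^2}=\mathsf I\Big(\frac{-f_x}{x}\Big),\qquad\mbox{where}\quad
(\mathsf I\mu)(|\mathbf x|)=\frac1{2\pi^3}\int_{\R^5}\frac{\mu(|\mathbf y|)}{|\mathbf x-\mathbf y|^4}\,d\mathbf y .
\ee
The operator $\mathsf I$ is a convolution with a symmetric-decreasing kernel. Hence it preserves the class of nonnegative nonincreasing functions.

If $f$ is integrable and $\Omega=-xf(|x|)$, then $U(x)=\frac1\pi\int_0^\infty\log|\frac{x+y}{x-y}|\,yf\,dy$. Since $\partial_y[yF(x/y)]=2-\frac yx\log|\frac{x+y}{x-y}|$, an integration by parts gives
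\be\label{eq:U}
U=x\,\big(U_x(0)-\psi_f\big),\qquad U_x(0)=\psi_f(\infty)=\frac2\pi\int_0^\infty f\,dy .
\ee
Extending $f$ evenly, we obtain
\be\label{eq:Hf}
\psi_f+\psi_f'=U_x(0)-U_x=x\,\Hil f .
\ee

With $\psi=\psi_f$ we associate the functions
$$
g=1-a\psi,\qquad\Lambda=k\psi+\psi' .
$$
The set $\{g>0\}$ is an interval $[0,L)$ with $L\le\infty$. On it we put
\be\label{eq:defs}
\nu=\frac{k(\psi+\psi')}g,\qquad q=\exp\Big(-\int_{-\infty}^s\nu\Big),\qquad Q=xq,\qquad\FF(\psi)=gq .
\ee
For $x\ge L$ we put $q=Q=\FF(\psi)=0$. The function $q$ is nonincreasing, and $\FF(\psi)$ is continuous. Writing $w=x\FF(\psi)$, we have on $(0,L)$
\be\label{eq:odes}
\FF(\psi)'=-q\Lambda,\qquad\frac{Q'}Q=1-\nu=\frac{1-\psi-k\psi'}g,\qquad\frac{w'}w=\frac{1-\psi-\psi'}g .
\ee
Consequently, if $\psi(R)>1$ for some $R$, then
\be\label{eq:decay}
\mbox{$Q$ is nonincreasing on $[R,\infty)$,\quad and\quad $\FF(\psi)\le(R/x)^{1+\epsilon_0}$ there,}
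\ee
where $\epsilon_0=(\psi(R)-1)/(1+|a|\psi(R))$. Finally, we set
$$
\RR f:=\FF(\psi_f).
$$

\begin{lem}\label{lem:reform}
Every monotone profile has a unique rescaling with $f(0)=1$ and $c_l+aU_x(0)=1$. This normalized profile satisfies
\be\label{eq:constants}
f=\RR f,\qquad c_l=1-a\,\psi_f(\infty),\qquad c_\omega=1-\psi_f(\infty).
\ee
\end{lem}

\begin{proof}
Let $\psi=\psi_f$ and $\gamma=c_l+aU_x(0)$. By \eqref{eq:U}, equation \eqref{eq:profile} reads
$$
(\gamma-a\psi)(f+f')=(c_\omega+U_x(0)-\psi-\psi')f .
$$
Letting $x\to0$ gives $c_\omega+U_x(0)=\gamma$. Hence
\be\label{eq:ode}
-(\gamma-a\psi)f'=\Lambda f .
\ee
As $\Lambda>0$ and $f'\le0$, we have $\gamma-a\psi>0$ wherever $x>0$ and $f>0$. Thus $\gamma\ge0$. If $\gamma=0$, then $a<0$ and $-f'/f\ge k/|a|$, which contradicts $f(0)<\infty$. So $\gamma>0$.

The scaling \eqref{eq:scaling} multiplies $\gamma$ by $\alpha_1$ and $f(0)$ by $\alpha_1\alpha_2$, which gives the normalization. Integrating \eqref{eq:ode} now yields $f=\FF(\psi)$ on $\{f>0\}$. Both functions are continuous, nonnegative and nonincreasing, so they agree everywhere.
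\end{proof}

\subsection{An Invariant Compact Set}
Fix any $B\ge(1+k/2)^2$. Let $\CC=\CC_B$ be the set of nonincreasing functions $f$ on $[0,\infty)$ that are convex in $x^2$ and satisfy
$$
(1-Bx^2)_+\le f\le1 .
$$
This set is convex, and it is compact for the norm $\sup|f|/(1+x)$. On $\CC$, convergence in this norm is the same as pointwise convergence.

\begin{lem}\label{lem:inv}
For $f\in\CC$ and $\psi=\psi_f$, the function $\psi'/x^2$ is continuous, nonincreasing and at most $2\sqrt B$. In particular,
\be\label{eq:concave}
0\le\psi'\le2\psi,\qquad\psi''\le2\psi'\quad\mbox{in the sense of distributions}.
\ee
Moreover $\RR f\in\CC$, and $\RR f$ depends continuously on $(a,f)$. The function $q$ also depends continuously on $(a,f)$, uniformly on compact subsets of $[0,L)$.
\end{lem}

\begin{proof}
The function $\mu=-f_x/x$ is nonincreasing, with $\mu\le2B$ and $\int_0^\infty x\mu\,dx\le1$. Hence $\mu\le\min\{2B,2/x^2\}$. By \eqref{eq:riesz}, $\psi'/x^2$ is continuous and nonincreasing. Its value at $0$ is $\frac4{3\pi}\int\mu\,dx\le2\sqrt B$.

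It follows that $\psi/x^2$ is nonincreasing and at most $\sqrt B$. Therefore $-(\RR f)_x/x=q\Lambda/x^2$ is nonincreasing and at most $(k+2)\sqrt B\le2B$. So $\RR f\in\CC$.

Let $(a_n,f_n)\to(a,f)$. By convexity, $\mu_n\to\mu$ almost everywhere. Dominated convergence gives $\psi_n\to\psi$ and $\psi_n'\to\psi'$ pointwise, and then $q_n\to q$ uniformly on compact subsets of $[0,L)$. For $x\ge L$ we have $\FF(\psi_n)\le(g_n)_+\to0$.
\end{proof}

The constant function $1$ is a fixed point of $\RR$, with $\psi=0$. We call all other fixed points \emph{nontrivial}.

\section{A-Priori Estimates and Convexity}

For $0<\tau<1$, let
$$
S(\tau)=\sqrt{\big(\kappa+kF\big)\big(\kappa+k(2-F)\big)}\,(\tau)\ \ge\ \kappa(\tau).
$$

\begin{lem}\label{lem:BS}
Let $f$ be nonconstant and as in \eqref{eq:psi}. Suppose that $-f'\ge\vartheta q\Lambda$ for some $\vartheta>0$. Then, for all $\varphi\ge0$ vanishing outside $\{Q>0\}$,
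\be\label{eq:BS}
\frac\vartheta\pi\iint_{\R^2}S(e^{-|s-r|})\,\varphi(s)\varphi(r)\,ds\,dr\le\int\frac{\varphi^2}Q\,ds .
\ee
As a consequence,
\be\label{eq:Q4}
\vartheta\,\sup Q\le\frac{2\pi}{4\log2-1}<4 .
\ee
\end{lem}

\begin{proof}
Let $N(s)=\frac1\pi(\kappa+kF)(e^s)$ and $m=Q\Lambda$. By \eqref{eq:psi},
$$
\Lambda=N*(-xf')\ge\vartheta\,N*m .
$$
Moreover $\pi\sqrt{N(s)N(-s)}=S(e^{-|s|})$. Integrating the inequality
\begin{multline*}
2\sqrt{N(s-r)N(r-s)}\,\varphi(s)\varphi(r)\\
\le N(s-r)\,m(r)\frac{\varphi(s)^2}{m(s)}+N(r-s)\,m(s)\frac{\varphi(r)^2}{m(r)}
\end{multline*}
gives \eqref{eq:BS}.

Now let $Q(s_0)>0$. Since $q$ is nonincreasing, $Q(s)\ge Q(s_0)e^{s-s_0}$ for $s\le s_0$. Take $\varphi=e^{2(s-s_0)}\mathbf 1_{s<s_0}$. The right side of \eqref{eq:BS} is at most $1/(3Q(s_0))$. By $S\ge\kappa$ and \eqref{eq:series}, the left side is at least
$$
\frac\vartheta\pi\sum_{n\ge1}\frac n{(4n^2-1)(n+1)}=\frac\vartheta\pi\cdot\frac{4\log2-1}6 .\qedhere
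$$
\end{proof}

We can now identify the monotone profiles with the fixed points in $\CC$.

\begin{prop}\label{prop:equiv}
{\em (i)} If $f\in\CC$ is a nontrivial fixed point, then $1<\psi_f(\infty)<\infty$, and $f$ defines a normalized monotone profile through \eqref{eq:constants}.

{\em (ii)} Every normalized monotone profile is a nontrivial fixed point in $\CC_B$ for all large $B$.
\end{prop}

\begin{proof}
(i) Suppose that $\psi(\infty)\le1$, so that $L=\infty$. If $k=0$, then $Q=x$, which contradicts \eqref{eq:Q4}. If $k>0$, then $g\ge\min\{1,k\}$ and $(\log Q)'\ge-k\psi'/g$. So $Q$ has a positive lower bound on $\{x\ge1\}$. This gives the contradiction $\psi(\infty)=\frac2\pi\int Q\Lambda\,ds=\infty$.

Hence $\psi(\infty)>1$. By \eqref{eq:decay}, $f$ is integrable, and so $\psi$ is bounded. By \eqref{eq:Hf} and \eqref{eq:concave}, $\Hil\Omega$ is bounded. Finally, \eqref{eq:ode} holds with $\gamma=1$, and this is \eqref{eq:profile}.

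(ii) We must show that $\mu=-f_x/x=q\Lambda/x^2$ is bounded and nonincreasing. By \eqref{eq:Hf}, $\Lambda$ is bounded, and $\mu$ is bounded near $0$ by assumption. Thus
\be\label{eq:mubound}
\mu\le Cq/(1+x^2).
\ee
So $n=\psi'/x^2=\mathsf I\mu$ is continuous and positive on $[0,\infty)$. It satisfies $n=\mathsf Tn$, where
$$
\mathsf Td=\mathsf I\big(q\,(d+k\mathsf Ad)\big),\qquad(\mathsf Ad)(x)=\int_0^1r\,d(rx)\,dr .
$$
The linear operator $\mathsf T$ preserves order, and it preserves the class of nonnegative nonincreasing functions.

We claim the following. If $d\ge0$, $d\ge\mathsf Td$, and $d$ does not vanish almost everywhere on $(0,L)$, then $d\ge cn$ for some $c>0$. Indeed, $d\ge\mathsf Td$ has a positive lower bound on every bounded set. If $k>0$, this gives $\mathsf Ad\ge c/(1+x^2)$. If $k=0$, then $L<4$ by \eqref{eq:Q4}. In both cases \eqref{eq:mubound} yields $q(d+k\mathsf Ad)\ge c\mu$, and hence $d\ge\mathsf Td\ge cn$.

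Let $\underline n(x)=\min_{[0,x]}n$, the largest nonincreasing minorant of $n$. The function $\mathsf T\underline n\le n$ is nonincreasing, so $\mathsf T\underline n\le\underline n$. Let $c_*\in[0,1]$ be the largest number for which $d=\underline n-c_*n\ge0$. Then $d\ge\mathsf Td$. By the claim and the maximality of $c_*$, we have $d=0$ on $(0,L)$. Hence $n$ is nonincreasing there. It follows that $\mu=q(n+k\mathsf An)$ is nonincreasing.
\end{proof}

For $a<0$ we need more than \eqref{eq:Q4}. Define
$$
M_a=\begin{cases}4&\mbox{if $0\le a\le1$},\\[2pt]
2/k&\mbox{if $-1\le a<0$},\\[2pt]
\frac52\big(1+k\sqrt{2/3}\,\big)^{-1}&\mbox{if $a<-1$}.\end{cases}
$$

\begin{prop}\label{prop:apriori}
Every nontrivial fixed point $f\in\CC$ satisfies $\sup Q<M_a$.
\end{prop}

\begin{proof}
For $a\ge0$ this is \eqref{eq:Q4}. Let $a<0$, so that $L=\infty$. By \eqref{eq:decay}, $Q$ attains its maximum $Q_0$ at some $x_0$. There $\nu(x_0)=1$.

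Since $g$ increases, Lemma \ref{lem:inv} shows that $\nu/x^2$ is nonincreasing. With $y=x/x_0$, we get $\nu\ge y^2$ for $y\le1$ and $\nu\le y^2$ for $y\ge1$. Integrating $Q'/Q=1-\nu$ from $x_0$ gives
$$
Q\ge Q_0\,y\,e^{(1-y^2)/2}\qquad\mbox{for all $y>0$}.
$$
We use \eqref{eq:BS} with $\vartheta=1$ and $\varphi=y^2e^{-y^2}$. Its right side is at most $J/Q_0$, where
$$
J=e^{-1/2}\int_0^\infty y^2e^{-3y^2/2}\,dy=\sqrt{\frac\pi{54e}} .
$$
For the left side, polar coordinates give
$$
I_j:=\iint e^{-j|s-r|}\varphi(s)\varphi(r)\,ds\,dr=\int_0^{\pi/4}\tan^j\!\alpha\,\sin\alpha\cos\alpha\,d\alpha .
$$
Thus $I_1=(\pi-2)/8$ and $I_3=(10-3\pi)/8$. In particular,
$$
0.503<I_3/I_1<0.504,\qquad\pi J/I_1<3.221 .
$$
The polynomials $S_1$ and $S_2$ of Lemma \ref{lem:kernel} therefore satisfy
$$
\iint S_1(e^{-|s-r|})\,\varphi\,\varphi>3.43\,I_1,\qquad\iint S_2(e^{-|s-r|})\,\varphi\,\varphi>1.057\,I_1 .
$$
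For $k\le2$, that lemma and \eqref{eq:BS} give $kQ_0\le2\cdot3.221/3.43<2$. For $k>2$ they give
$$
\frac{3.221}{Q_0}\ge3.43+1.057\,(k-2)>3.40+1.053\,(k-2)>\frac{3.221}{M_a}.\qedhere
$$
\end{proof}

\section{Uniqueness}

\subsection{The Linearized Problem and Local Uniqueness}
We start with three facts about the Hilbert transform. Weighted identities of this kind are familiar in the study of \eqref{eq:gCLM}; see \cite{CHH,EJ}.

\begin{lem}\label{lem:hilbert}
Let $f_0,f_1\in\CC$ be integrable. Set $\varrho=f_0-f_1$, $\delta=\psi_{f_1}-\psi_{f_0}$ and $p=(\delta+\delta')/x$. Then
$$
\int_\R\varrho\,p\,ds=0,\qquad\int_\R p^2\,ds\le\int_\R\varrho^2\,ds,\qquad\int_\R p^2e^{-s}\,ds=\int_\R\varrho^2e^{-s}\,ds .
$$
\end{lem}

\begin{proof}
Extend $\varrho$ evenly in $x$. Since $\varrho=O(x^2)$ at $0$, both $\varrho$ and $\varrho/x$ lie in $L^1\cap L^2(\R,dx)$. By \eqref{eq:Hf}, $p=-\Hil\varrho$. As $\varrho/x$ is odd, we also have $p/x=-\Hil(\varrho/x)$.

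The third assertion now holds because $\Hil$ is an isometry. The first holds because $\Hil$ is skew-adjoint:
$$
\int_\R\frac\varrho x\,\Hil\varrho\,dx=-\int_\R\Hil\Big(\frac\varrho x\Big)\varrho\,dx=-\int_\R\frac\varrho x\,\Hil\varrho\,dx .
$$
Finally, in the variable $s$, the Hilbert transform of an even function is its convolution with $PV\,(\pi\sinh s)^{-1}$. The corresponding Fourier multiplier has modulus $|\tanh(\pi\xi/2)|\le1$.
\end{proof}

Next we linearize $\FF$. On $(0,L)$ we have
$$
\log\FF(\psi)=-\int_0^\psi\frac{dr}{1-ar}-k\int_{-\infty}^s\frac\psi g .
$$
Hence the derivative of $-\FF$ at $\psi$ in the direction $\delta$ is
\be\label{eq:lin}
\rho=X+\zeta,\qquad X=q\delta,\qquad\zeta=kgq\,\eta,\qquad\eta=\int_{-\infty}^s\frac\delta{g^2}.
\ee
We put $\rho=0$ for $x\ge L$. Suppose that $\psi$ is bounded and $|\delta|\le C\psi$. The function $g$ is either nonincreasing or bounded between positive constants. Therefore
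\be\label{eq:linbound}
|X|\le Cq\psi,\qquad|\zeta|\le Cq\int_{-\infty}^s\nu=Cq\log(1/q).
\ee

\begin{lem}[Key Lemma]\label{lem:key}
Let $\psi=\psi_f$ with $f\in\CC$, and assume that $1<\psi(\infty)<\infty$ and $\sup Q<M_a$. Let $\delta\not\equiv0$ be a $C^1$ function with $|\delta|+|\delta'|\le C\min\{x^2,1\}$. Define $p=(\delta+\delta')/x$, and define $\rho$ by \eqref{eq:lin}.
\begin{enumerate}
\item[(i)] If $-1\le a\le1$, then, with a constant $\eps\ge0$ depending only on $a$,
$$
\int_\R\big(\rho\,p+\eps\,(p^2-\rho^2)\big)\,ds>0 .
$$
\item[(ii)] If $a<-1$, then $\displaystyle\int_\R(p^2-\rho^2)\,e^{-s}\,ds>0$.
\end{enumerate}
\end{lem}

\begin{proof}
All these integrals converge, by \eqref{eq:linbound} and $q\le M_a/x$. Steps 1--3 prove (i), and Step 4 proves (ii).

\medskip
\textbf{Step 1: A differential inequality.} Let $\phi=\delta/x$, so that $X=Q\phi$ and $p=\phi'+2\phi$. The integral in (i) equals $\int\mathcal S\,ds$, where
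$$
\mathcal S=\rho\,(\phi'+2\phi)+\eps\,(\phi'^2+4\phi^2-\rho^2).
$$
On $(0,L)$ put $t=k\psi/g\ge0$ and $z=\psi'/g\ge0$. Then
\be\label{eq:tz}
\frac kg=k+at,\qquad\nu=t+kz,\qquad kz\le2t,\qquad\zeta'=-(t+z)\,\zeta+\frac kg\,X .
\ee
Given constants $b\ge0$ and $\chi,c>0$, define
$$
E=\frac{1+b}2\,Q\phi^2+\chi\,\zeta\phi+\frac{G\,\zeta^2}{2kQ},\qquad G=cg+\chi\Lambda .
$$
If $k=0$, then $\zeta=0$ and all terms containing $\zeta$ are omitted. From \eqref{eq:odes} and \eqref{eq:tz} we compute
\begin{align*}
\big(\tfrac12Q\phi^2\big)'&=X\phi'+\frac{1-\nu}{2Q}\,X^2,\\
(\zeta\phi)'&=\zeta\phi'+\frac1Q\Big(\frac kg\,X^2-(t+z)X\zeta\Big),\\
\Big(\frac{G\zeta^2}{2kQ}\Big)'&=\frac{c+\chi(t+z)}Q\,X\zeta-\frac{G\,(1+t+(1+a)z)-G'}{2kQ}\,\zeta^2 .
\end{align*}
By \eqref{eq:concave}, $G'\le(\chi(k+2)-ac)\,\psi'$. Hence, in the sense of distributions,
\be\label{eq:diss}
\rho\,(\phi'+2\phi)\ge E'+\big((1-\chi)\zeta-bX\big)\phi'+\frac{AX^2+(2-c)X\zeta+\Gamma\zeta^2}Q,
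\ee
where we have dropped a nonnegative multiple of $kzX^2$, and
\begin{align}
A&=\frac{3-b}2-\chi k+\Big(\frac{1+b}2-a\chi\Big)t,\label{eq:A}\\
2(k+at)\,\Gamma&=(c+\chi t+\chi z)\big(1+t+(1+a)z\big)-\big(\chi(k+2)-ac\big)z .\label{eq:Gamma}
\end{align}
We will choose the constants so that
\be\label{eq:goal}
\mathcal S\ge E'+\tfrac18\,Q\phi^2\qquad\mbox{on $(0,L)$}.
\ee

Let us check that this implies (i). By \eqref{eq:linbound}, $E\to0$ as $x\to0$, and also as $x\to\infty$ if $L=\infty$. Suppose that $L<\infty$, which forces $a>0$. If $k>0$, then $q\le g^{k/a}\to0$, and so $E\to0$ as $x\to L$. If $k=0$, then $E\ge0$. For $x>L$ we have $\mathcal S\ge4\eps\phi^2$, and our $\eps$ is positive when $a>0$. Thus $\int\mathcal S\,ds>0$ in all cases.

\medskip
\textbf{Step 2: The case $0\le a\le1$.} Take
$$
b=\frac a5,\qquad\chi=1-\frac{2a}5,\qquad c=2+\frac{4a}5,\qquad\eps=\frac a{10}.
$$
The coefficient of $t$ in \eqref{eq:A} equals $(1-a)(5-4a)/10\ge0$. Hence
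$$
A\ge\tfrac12+\tfrac{13}{10}a-\tfrac25a^2\ge\tfrac12+\tfrac9{10}a .
$$
The terms of \eqref{eq:Gamma} containing $z$ sum to at least $((1+2a)c-\chi(1+k))z\ge0$. Moreover,
$$
(c+\chi t)(1+t)-4a(k+at)\ge\big(2+3t+\tfrac35t^2\big)-(1+4t)>0 .
$$
So $\Gamma\ge2a$. For the remaining terms of $\mathcal S$, we complete the square in $\phi'$ and use $Q\le4$:
\begin{align*}
\frac a5(2\zeta-X)\phi'+\frac a{10}(\phi'^2-\rho^2)&\ge-\frac a{10}\big((2\zeta-X)^2+(X+\zeta)^2\big)\\
&\ge-\frac aQ\Big(\frac45X^2-\frac45X\zeta+2\zeta^2\Big).
\end{align*}
When this is combined with \eqref{eq:diss}, the terms in $X\zeta$ cancel. We are left with $\mathcal S\ge E'+X^2/(2Q)$, which implies \eqref{eq:goal}.

\medskip
\textbf{Step 3: The case $-1\le a<0$.} Now $1<k\le2$ and $kQ\le2$. Take
$$
b=0,\qquad\chi=1,\qquad c=\frac74,\qquad\eps=\frac k8 .
$$
Then $A\ge\frac32-k$. We claim that $\Gamma\ge\frac38$. Since $1+a\ge0$, formula \eqref{eq:Gamma} gives
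$$
2(k+at)\,\Gamma\ge(c+t)(1+t)-zP,\qquad P=k+1+(k-1)c-t .
$$
Note that $0<k+at\le2$. If $P\le0$, then $\Gamma\ge c/4>\frac38$. If $P>0$, we use $z\le2t/k$ and
$$
\frac2k\,P=2(1+c)-\frac2k\,(c-1+t)\le3+c-t
$$
to obtain $2(k+at)\Gamma\ge c-2t+2t^2$. For $t\ge1$ this again gives $\Gamma\ge c/4$. For $t\le1$ we have $k+at\le2-t$, and
$$
c-2t+2t^2-\tfrac34(2-t)=2t^2-\tfrac54t+\tfrac14>0 .
$$
This proves the claim.

We have $\eps Q\le\frac14$ and $4\eps/Q\ge k^2/4\ge k-1$. Therefore \eqref{eq:diss} yields
\begin{align*}
Q\,(\mathcal S-E')&\ge\Big(A+\frac{4\eps}Q-\eps Q\Big)X^2+\Big(\frac14-2\eps Q\Big)X\zeta+(\Gamma-\eps Q)\,\zeta^2\\
&\ge\tfrac14X^2-\tfrac14|X\zeta|+\tfrac18\zeta^2\ \ge\ \tfrac18X^2 .
\end{align*}
This is \eqref{eq:goal}.

\medskip
\textbf{Step 4: The case $a<-1$.} Write $\|h\|^2=\int h^2e^{-3s}\,ds$. We must show that $\|x\rho\|<\|\delta+\delta'\|$. Substituting $\delta=e^{3s/2}h$ shows that
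$$
\|\delta+\delta'\|\ge\tfrac52\|\delta\| .
$$

Let $M=\sup Q$ and $v=gQ/M$, so that $x\rho=Q\delta+kMv\eta$. We have $g\ge\max\{1,v\}$. By \eqref{eq:odes}, also $v'\le v/g\le1$. We claim that $W=2+\frac32(v-1)_+^2$ satisfies
\be\label{eq:riccati}
3W-W'-\frac{W^2}{g^4}\ge\frac32\,v^2 .
\ee
Where $v\le1$, the left side is at least $2$. Where $v=1+y>1$, we use $W'\le3y$ and $g\ge v$. The difference of the two sides, multiplied by $v^4$, is then at least
$$
\big(\tfrac92-6y+3y^2\big)(1+y)^4-\big(2+\tfrac32y^2\big)^2=\tfrac12+12y-6y^3-\tfrac{15}4y^4+6y^5+3y^6 .
$$
This is positive, because $6y^3\le3y+3y^5$ and $4y^4\le y+3y^5$.

From \eqref{eq:riccati} and $\eta'=\delta/g^2$ we get
$$
\big(W\eta^2e^{-3s}\big)'\le\big(\delta^2-\tfrac32v^2\eta^2\big)\,e^{-3s}.
$$
Since $\eta=O(x^2)$ at the origin, integration gives $\|v\eta\|\le\sqrt{2/3}\,\|\delta\|$. By the definition of $M_a$,
$$
\|x\rho\|\le M\big(1+k\sqrt{2/3}\,\big)\|\delta\|<\tfrac52\|\delta\| .\qedhere
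$$
\end{proof}

We use the fixed point index $i(\RR,\UU)$ for continuous self-maps of the compact convex set $\CC$; see \cite[Theorem 11.1]{Am}. It is defined for relatively open $\UU\subset\CC$ with no fixed points on the relative boundary. It is additive, and it is invariant under homotopies without fixed points on that boundary. A constant map has index $1$ if its value lies in $\UU$, and index $0$ if its value lies outside $\overline\UU$. In particular, $i(\RR,\CC)=1$.

\begin{prop}\label{prop:local}
Every nontrivial fixed point $f_0\in\CC$ is isolated and has index $1$.
\end{prop}

\begin{proof}
We first find a ball $\UU\subset\CC$ around $f_0$ such that
\be\label{eq:open}
\psi_f(\infty)>1\quad\mbox{and}\quad\sup Q<M_a\qquad\mbox{for all $f\in\overline\UU$}.
\ee
Both inequalities hold for $f_0$, by Propositions \ref{prop:equiv} and \ref{prop:apriori}. If $a<1$, choose $R$ with $\psi_{f_0}(R)>1$ and $1-a\psi_{f_0}(R)>0$. For $f$ near $f_0$ we still have $\psi_f(R)>1$. Hence $\sup Q=\sup_{[0,R]}Q$ by \eqref{eq:decay}, and \eqref{eq:open} follows from Lemma \ref{lem:inv}. If $a=1$, then $\sup Q=L$. So \eqref{eq:open} says that $\psi_f(4)>1$, which is an open condition.

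Now suppose that $f_1\in\overline\UU$ and $\sigma\in[0,1]$ satisfy
\be\label{eq:homotopy}
f_1=(1-\sigma)f_0+\sigma\,\RR f_1 .
\ee
We show that $f_1=f_0$. We may assume that $\sigma>0$. By \eqref{eq:decay}, $f_1$ is integrable.

Let $\delta=\psi_{f_1}-\psi_{f_0}$ and suppose that $\delta\not\equiv0$. The map $f\mapsto\psi_f$ is linear and $\overline\UU$ is convex. Hence Lemma \ref{lem:key} applies to $\psi_\theta=\psi_{f_0}+\theta\delta$ and $\delta$, for every $\theta\in[0,1]$. Let $\rho_\theta$ be the corresponding function \eqref{eq:lin}.

For fixed $x$, the map $\theta\mapsto\FF(\psi_\theta)(x)$ is continuous. It has derivative $-\rho_\theta(x)$, except for at most one value of $\theta$. The bounds \eqref{eq:linbound} are uniform in $\theta$. Therefore
$$
\bar\rho:=f_0-\RR f_1=\int_0^1\rho_\theta\,d\theta .
$$
The expressions in Lemma \ref{lem:key} are concave in $\rho$. By Jensen's inequality,
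\begin{align*}
\int\big(\bar\rho\,p+\eps(p^2-\bar\rho^2)\big)\,ds&>0\quad\mbox{if $a\ge-1$},\\
\int(p^2-\bar\rho^2)\,e^{-s}\,ds&>0\quad\mbox{if $a<-1$}.
\end{align*}
On the other hand, \eqref{eq:homotopy} says that $f_0-f_1=\sigma\bar\rho$. Since $0<\sigma\le1$, Lemma \ref{lem:hilbert} shows that both integrals are nonpositive. This contradiction proves that $\delta=0$. Thus $\RR f_1=f_0$, and so $f_1=f_0$.

Taking $\sigma=1$, we see that $f_0$ is the only fixed point in $\overline\UU$. The homotopy \eqref{eq:homotopy} joins $\RR$ to the constant map $f_0$, so $i(\RR,\UU)=1$.
\end{proof}

\subsection{Global Uniqueness and Proof of Theorem \ref{thm:main}}
It remains to account for the constant function.

\begin{prop}\label{prop:trivial}
The fixed point $f\equiv1$ is isolated and has index $0$.
\end{prop}

\begin{proof}
For $f\equiv1$ we have $Q=x$. By Lemma \ref{lem:inv}, there is a ball $\UU\subset\CC$ around $1$ such that $Q(9)>8$ and $f(B^{-1/2})>\frac12$ for all $f\in\overline\UU$; here $Q$ is evaluated at $x=9$. Let $f_*=(1-Bx^2)_+$, which lies in $\CC\setminus\overline\UU$.

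Suppose that $f\in\overline\UU$ and $\sigma\in[0,1]$ satisfy $f=(1-\sigma)\RR f+\sigma f_*$. Evaluating at $x=B^{-1/2}$ gives $\sigma<\frac12$. Hence $-f'\ge\frac12q\Lambda$. If $f$ were nonconstant, \eqref{eq:Q4} would give $\sup Q<8$. So $f\equiv1$. Thus $1$ is the only fixed point in $\overline\UU$, and $i(\RR,\UU)$ equals the index of the constant map $f_*$, which is $0$.
\end{proof}

We can now prove Theorem \ref{thm:main}. By Propositions \ref{prop:local} and \ref{prop:trivial} and by compactness, $\RR$ has finitely many fixed points in $\CC_B$. Additivity of the index gives
$$
\#\{\mbox{nontrivial fixed points in $\CC_B$}\}=i(\RR,\CC_B)=1 .
$$
This holds for every $B\ge(1+k/2)^2$. By Lemma \ref{lem:reform} and Proposition \ref{prop:equiv}, there is exactly one normalized monotone profile, and it has $c_\omega=1-\psi(\infty)<0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:family}}
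Let $a_n\to a$, and choose one $B$ that is admissible for all $a_n$. By Lemma \ref{lem:inv}, every limit point of $f_{a_n}$ in $\CC_B$ is a fixed point for the parameter $a$. It is nontrivial, since otherwise $Q_n\to x$ pointwise, contrary to \eqref{eq:Q4}. By uniqueness, $f_{a_n}\to f_a$ locally uniformly.

Choose $R$ with $\psi_{f_a}(R)>1$. The decay bound \eqref{eq:decay} is then uniform for large $n$. Hence $f_{a_n}\to f_a$ in $L^1\cap L^\infty$. By \eqref{eq:U} and \eqref{eq:constants},
$$
\beta(a)=\frac{1-a\,m(a)}{m(a)-1},\qquad\mbox{where}\quad m(a)=\frac2\pi\int_0^\infty f_a\,dx>1 .
$$
This proves (i).

The formula gives $\beta(1)=-1$. For $a=\frac12$, the explicit solution of \cite{Ch,LSS} is a monotone profile. In our normalization it reads
$$
f_{1/2}=(1+y^2)^{-2},\qquad\psi=\frac85\,\frac{y^2}{1+y^2},\qquad y=\frac{5x}{16},
$$
so $\beta(\frac12)=\frac13$. Hence $\beta(a_c)=0$ for some $a_c\in(\frac12,1)$. For this value, $g$ decreases strictly to $c_l=0$. Therefore $f_{a_c}>0$ everywhere, which proves (ii). \hfill$\Box$

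\appendix

\section{Two Facts about the Kernels}

\begin{lem}\label{lem:riesz}
Formula \eqref{eq:riesz} holds.
\end{lem}

\begin{proof}
Let $x=|\mathbf x|\ne y$ and $Z=(x^2+y^2)/(2xy)$. The mean of $|\mathbf x-\mathbf y|^{-4}$ over the sphere $|\mathbf y|=y$ in $\R^5$ equals
$$
\frac3{16x^2y^2}\int_{-1}^1\frac{1-r^2}{(Z-r)^2}\,dr=\frac3{16x^2y^2}\Big(2Z\log\frac{Z+1}{Z-1}-4\Big)=\frac{3\,\kappa(x/y)}{4x^2y^2}.
$$
Since $|\mathbb S^4|=8\pi^2/3$, the claim follows from \eqref{eq:psi}.
\end{proof}

\begin{lem}\label{lem:kernel}
For $0<\tau<1$, let
$$
S_1=4\sqrt{\tfrac23}\,\Big(\tau+\frac{\tau^3}{10}\Big),\qquad S_2=\frac2{\sqrt3}\Big(\tau-\frac{\tau^3}6\Big).
$$
Then $S\ge\frac k2S_1$ if $0\le k\le2$, and $S\ge S_1+(k-2)S_2$ if $k\ge2$.
\end{lem}

\begin{proof}
By \eqref{eq:series}, $0<F<1$ and $\kappa\ge2F$. Hence
$$
S^2\ge(k+2)F\,\big(2F+k(2-F)\big)=\big(4F+(k-2)F\big)\big(4+(k-2)(2-F)\big).
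$$
For $k\le2$ this is at least $2k(k+2)F\ge4k^2F$. For $k\ge2$, the Cauchy--Schwarz inequality gives $S\ge4\sqrt F+(k-2)\sqrt{F(2-F)}$. So it suffices to show that $4\sqrt F\ge S_1$ and $\sqrt{F(2-F)}\ge S_2$.

Let $r=\tau^2$. The first inequality follows from
$$
F\ge\tfrac23r\big(1+\tfrac r5+\tfrac{3r^2}{35}\big)\ge\tfrac23r\big(1+\tfrac r{10}\big)^2 .
$$
For the second, note that $F(2-F)$ is increasing in $F\le1$. Thus
$$
F(2-F)\ge\tfrac43r\big(1+\tfrac r5\big)\big(1-\tfrac r3-\tfrac{r^2}{15}\big)\ge\tfrac43r\big(1-\tfrac{7r}{25}\big)\ge\tfrac43r\big(1-\tfrac r6\big)^2 .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Ahrend and E.~Lenzmann, \emph{Uniqueness for the nonlocal Liouville equation in $\R$}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Am} H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976).

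\bibitem{CS} X.~Cabr\'e and J.~Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. \textbf{58} (2005).

\bibitem{Ch} J.~Chen, \emph{Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation}, Nonlinearity \textbf{33} (2020).

\bibitem{CHH} J.~Chen, T.~Y.~Hou and D.~Huang, \emph{On the finite time blowup of the De Gregorio model for the 3D Euler equations}, Comm. Pure Appl. Math. \textbf{74} (2021).

\bibitem{CLM} P.~Constantin, P.~D.~Lax and A.~Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem{CCF} A.~C\'ordoba, D.~C\'ordoba and M.~A.~Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math. \textbf{162} (2005).

\bibitem{DG} S.~De Gregorio, \emph{On a one-dimensional model for the three-dimensional vorticity equation}, J. Stat. Phys. \textbf{59} (1990).

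\bibitem{EGM} T.~M.~Elgindi, T.-E.~Ghoul and N.~Masmoudi, \emph{Stable self-similar blow-up for a family of nonlocal transport equations}, Anal. PDE \textbf{14} (2021).

\bibitem{EJ} T.~M.~Elgindi and I.-J.~Jeong, \emph{On the effects of advection and vortex stretching}, Arch. Ration. Mech. Anal. \textbf{235} (2020).

\bibitem{FLS} R.~L.~Frank, E.~Lenzmann and L.~Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. \textbf{69} (2016).

\bibitem{HQWW} D.~Huang, X.~Qin, X.~Wang and D.~Wei, \emph{Self-similar finite-time blowups with smooth profiles of the generalized Constantin--Lax--Majda model}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{HTW} D.~Huang, J.~Tong and D.~Wei, \emph{On self-similar finite-time blowups of the De Gregorio model on the real line}, Comm. Math. Phys. \textbf{402} (2023).

\bibitem{LSS} P.~M.~Lushnikov, D.~A.~Silantyev and M.~Siegel, \emph{Collapse versus blow-up and global existence in the generalized Constantin--Lax--Majda equation}, J. Nonlinear Sci. \textbf{31} (2021).

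\bibitem{OSW} H.~Okamoto, T.~Sakajo and M.~Wunsch, \emph{On a generalization of the Constantin--Lax--Majda equation}, Nonlinearity \textbf{21} (2008).

\bibitem{Wi} J.~C.~Willems, \emph{Dissipative dynamical systems. Part I: General theory}, Arch. Ration. Mech. Anal. \textbf{45} (1972).

\end{thebibliography}

\end{document}
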